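\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\CR}{\mathit{CR}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Short proofs for CR functions at CR singularities]
{Short proofs for CR functions at CR singularities: classes, extension, and discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two principal theorems of Lebl, Noell, and
Ravisankar on CR functions at CR singular points. The single surface
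$w=|z|^4$ separates their three classes of functions, by the theorems of
Cauchy and Weierstrass alone. Extension to a fixed neighborhood across an
iterated shrinking disc hull is obtained by averaging over the boundaries of
the discs. We prove this second theorem with two corrections to its
hypotheses, and we show by examples that both are needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a real submanifold $M\subset\C^n$. A function on $M$ may satisfy the
tangential Cauchy--Riemann equations (class $\CR$), it may be locally a uniform
limit of holomorphic polynomials (class $\CR_P$), or it may be locally the
restriction of a holomorphic function (class $\CR_H$). On smooth CR
submanifolds the first two classes agree, by Baouendi--Tr\`eves~\cite{BT}, and
for real-analytic data all three agree, by Severi~\cite{Severi}. Lebl, Noell,
and Ravisankar~\cite{LNR} studied these classes in the presence of CR
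singularities; see Nacinovich--Porten~\cite{NP} for a related class.

The first main result of \cite{LNR}, Theorem~2.3 there, says that the classes
are nested and that both inclusions can be strict for real-analytic data. The
harder separation, of $\CR_P$ from $\CR_H$, is obtained on hyperbolic or
parabolic Bishop surfaces. It rests on Mergelyan's theorem and on an
approximation theorem with a real parameter \cite[Theorems~4.12 and~7.1]{LNR}.
We prove the full statement, Theorem~\ref{thm:classes}, without these tools and
with one surface for both separations. On $w=|z|^4$, the function $\bar z$ is
not a limit of polynomials, by Cauchy's theorem, while $|z|^2=\sqrt w$ is such
a limit, by the Weierstrass theorem. This surface and the function $\sqrt w$
appear in \cite[Example~2.2]{LNR17} as an example of failure of extension, and
the integral obstruction for $\bar z$ is used in \cite[Section~5]{LNR}. What we
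add is the observation that this example already proves the theorem. The proof,
in Sections~\ref{sec:cr} and~\ref{sec:surface}, is independent of the other
sections.

The second main result, \cite[Theorem~4.5]{LNR}, extends all $\CR_H$ functions
to one neighborhood of a point, provided that an iterated hull of shrinking
discs is large enough; see \cite{Cartan} for a version without iteration. Its
proof quotes the Kontinuit\"atssatz (see Ivashkovich~\cite{Iv}) and then obtains
single-valuedness in a growing ball, arguing by contradiction at each radius. In
Theorem~\ref{thm:ext} we write the extension down: its value at the center of
a disc is the mean of the function over the boundary. This formula proves the
required Kontinuit\"atssatz, and the germs it defines fit together in one step.
Combining a boundary integral with the identity theorem is an idea of
Hartogs~\cite{Hartogs}. The space of discs that can be shrunk to a point is
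central in J\"oricke~\cite{Joricke}, and boundary means on such spaces are
studied by L\'arusson--Poletsky~\cite{LP}.

As printed, \cite[Theorem~4.5]{LNR} is false, so we do not prove it verbatim.
It allows $M$ to be either generic at its CR points or simply connected. We
treat the first case for all $C^1$ submanifolds and the second for
real-analytic ones. The second case fails for $C^\infty$ submanifolds
(Example~\ref{ex:sc}). Moreover, for noncompact $M$ the boundaries of the discs
must be required to lie in arbitrary neighborhoods of $M$, and not just in
$\epsilon$-neighborhoods (Example~\ref{ex:eps}). Both examples come from a
family of affine discs attached to the quadric $w=\bar z_1z_2$. These discs
also fill a neighborhood of the origin at once, which replaces the iterated
construction in \cite[Theorem~8.1]{LNR}. See Section~\ref{sec:hull}.

\section{Three classes of CR functions}\label{sec:cr}

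All submanifolds are embedded and at least $C^1$. Write $T^{0,1}_pM$ for the
space of $(0,1)$ vectors tangent to $M$ at $p$. We call $p$ a \emph{CR point}
if the dimension of this space is constant near $p$. The dimension is upper
semicontinuous, so the CR points form an open dense subset of $M$. We say $M$
is \emph{generic} at $p$ if $T_pM+iT_pM=\C^n$.

\begin{defn}[\cite{LNR}]
A continuous function $f\colon M\to\C$ is of class
\begin{enumerate}[(i)]
\item $\CR$ if $Lf=0$, in the weak sense, for all vector fields $L$ with values
in $T^{0,1}M$;
\item $\CR_P$ if each point has a compact neighborhood in $M$ on which $f$ is a
uniform limit of holomorphic polynomials;
\item $\CR_H$ if near each point $f$ is the restriction of a holomorphic
function.
\end{enumerate}
A superscript $k\in\{0<1<\cdots<\infty<\omega\}$ selects the functions in
$C^k(M)$.
\end{defn}

\begin{thm}\label{thm:classes}
\leavevmode
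\begin{enumerate}[(i)]
\item If $M\subset\C^n$ is a $C^\ell$ submanifold, $\ell\geq1$, then
$\CR_H(M)\subset\CR^k_P(M)\subset\CR^k(M)$ for all $k\leq\ell$.
\item There is a real-analytic surface $M\subset\C^2$ for which both inclusions
are strict for every $k$, including $k=\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We argue as in \cite{LNR}. A holomorphic function is $C^\ell$ on $M$ and is
locally the uniform limit of its Taylor polynomials. Polynomials satisfy the
weak CR equations, which are local and are preserved by uniform limits.

(ii) This is Theorem~\ref{thm:surface}.
\end{proof}

\begin{remark}
We recall the form of the weak equations that makes sense when $M$ is only
$C^1$. As in \cite{LNR}, they are tested near CR points. There the forms
$dz_j|_M$ span the annihilator of $T^{0,1}M$, of rank $r$ say. The equations
are $\int_M f\,dz_I\wedge d\eta=0$ for $|I|=r$ and smooth forms $\eta$ on
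$\C^n$ of degree $\dim M-r-1$ with small support. They evidently pass to
uniform limits. For $f\in C^1$, Stokes' theorem turns them into
$df\wedge dz_I=0$, that is, $Lf=0$ at CR points, and then everywhere by
continuity.
\end{remark}

\section{Extension, hulls, and germs}\label{sec:defs}

We say $M$ has the \emph{fixed-neighborhood extension property for $\CR_H(M)$
at $q$} if $q$ has an open neighborhood $V\subset\C^n$ such that every
$f\in\CR_H(M)$ agrees on $V\cap M$ with a function holomorphic on $V$. Taylor
expansion at $q$ then gives polynomial approximation on a fixed neighborhood as
well.

Let $\D$ be the unit disc. Let $\sA$ be the Banach space of \emph{analytic
discs}, the continuous maps $\overline\D\to\C^n$ holomorphic on $\D$, with the
supremum norm. We identify points of $\C^n$ with constant discs.

\begin{defn}[{cf.\ \cite[Definitions 3.3 and 3.4]{LNR}}]\label{def:sadh}
Let $q\in X\subset\C^n$. A path $\psi\colon[0,1]\to\C^n$ is a \emph{path of
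centers} for $X$ if $\|\psi(t)-q\|$ is strictly increasing and, for every open
$U\supset X$, there is a continuous family $\varphi_t\in\sA$ with
\begin{equation}\label{eq:family}
\varphi_0\equiv q,\qquad \varphi_t(0)=\psi(t),\qquad
\varphi_t(\partial\D)\subset U\qquad(0\leq t\leq1).
\end{equation}
A set $Y$ is an \emph{SADH iterate} of $X$ at $q$ (for ``shrinking approximate
disc hull'') if it is the union of the images of a nonempty family $\sY$ of
such paths, compact in the uniform norm, whose members satisfy
\begin{equation}\label{eq:tree}
\psi_1(t_1)=\psi_2(t_2),\ \ t_1,t_2>0
\quad\Longrightarrow\quad \psi_1([0,t_1])=\psi_2([0,t_2]).
\end{equation}
The set $X$ satisfies the \emph{iterated SADH condition} at $q$ if there are
sets $X=X_0,X_1,\dots,X_k$, each an SADH iterate of its predecessor, with $q$
in the interior of $X_k$. It satisfies the \emph{strong} condition if every
neighborhood of $q$ in $X$ satisfies this one.
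\end{defn}

\begin{remark}\label{rmk:eps}
In \cite{LNR}, $U$ runs only over the $\epsilon$-neighborhoods of $X$. This
makes no difference for compact $X$. Since iterates are compact, it matters
only in the first step, and it does not affect the strong condition on a
manifold. The proof in \cite{LNR} uses the form given here, since it needs the
boundaries to lie where the given function is holomorphic.
\end{remark}

Let $\sO$ be the space of germs of holomorphic functions at points of $\C^n$,
and write $F_p$ for the germ of $F$ at $p$. The sets $\{F_p:p\in U\}$, with $F$
holomorphic on an open set $U$, form a basis for a Hausdorff topology on $\sO$.
An analytic continuation along a path is a continuous lift of the path to
$\sO$, and it is determined by its initial germ. We need two standard facts.

\begin{lemma}\label{lem:patch}
\leavevmode
\begin{enumerate}[(i)]
\item A continuous section $\sigma$ of $\sO$ over a set $Y\subset\C^n$ consists
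of the germs of one function holomorphic near $Y$.
\item If $M$ is generic at its CR points and $f\in\CR_H(M)$, then at each point
of $M$ exactly one germ extends $f$. Hence $f$ extends holomorphically to a
neighborhood of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y\in Y$, choose $G^y$ holomorphic on a ball $B(y,3r_y)$ and
representing $\sigma$ at all points of $Y$ in that ball. If $B(x,r_x)$ meets
$B(y,r_y)$ and $r_x\leq r_y$, then $B(x,r_x)\subset B(y,3r_y)$. As $G^x$ and
$G^y$ have the same germ at $x$, they agree on $B(x,r_x)$. So the $G^y$ define
one function on $\bigcup_y B(y,r_y)$.

(ii) Suppose $H$ is holomorphic on a ball meeting $M$ and vanishes on $M$. At
the CR points in the ball, $dH$ vanishes on $T_pM+iT_pM=\C^n$. By induction all
derivatives of $H$ vanish at those points, so $H=0$. The unique germs form a
continuous section over $M$, and (i) applies.
\end{proof}

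\section{Results on extension to hulls}\label{sec:ext}

\begin{thm}\label{thm:ext}
Let $M\subset\C^n$ be a $C^1$ submanifold satisfying the iterated SADH
condition at $q$. Suppose $M$ is generic at its CR points, or is connected and
real-analytic. Then $M$ has the fixed-neighborhood extension property for
$\CR_H(M)$ at $q$.
\end{thm}

\begin{proof}
The second alternative implies the first, by Lemma~\ref{lem:analytic} below.
Choose an open ball $B\subset X_k$ about $q$, and an open set $V\subset B$ such
that $V\cap M$ is a connected neighborhood of $q$ in $M$. Given
$f\in\CR_H(M)$, Lemma~\ref{lem:patch} extends $f$ to a function $F$ holomorphic
near $M$. Applying Lemma~\ref{lem:step} below $k$ times, we obtain $G$
holomorphic on $B$ with $G_q=F_q$. The set $\{p\in V\cap M: G_p=F_p\}$ is open
and closed in $V\cap M$, so $G=f$ on $V\cap M$.
\end{proof}

We turn to the formula for the extension. Let $F$ be holomorphic on an open set
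$U\ni q$. Let $\Omega$ be the component of the open set
$\{\varphi\in\sA:\varphi(\partial\D)\subset U\}$ that contains $q$. For
$\varphi\in\Omega$, put
\[
I(\varphi)=\frac1{2\pi}\int_0^{2\pi}F\bigl(\varphi(e^{i\theta})\bigr)\,d\theta,
\]
and let $g(\varphi)$ be the germ at $\varphi(0)$ of the holomorphic function
$z\mapsto I\bigl(\varphi-\varphi(0)+z\bigr)$. Note that $g(q)=F_q$.

\begin{lemma}\label{lem:mean}
The map $g\colon\Omega\to\sO$ is continuous.
\end{lemma}

\begin{proof}
Fix $v\in\sA$ with $v(0)=0$. The derivative of $I$ in the direction $v$ is
\[
J(\varphi)=\frac1{2\pi}\int_0^{2\pi}\sum_{j=1}^n
\frac{\partial F}{\partial z_j}\bigl(\varphi(e^{i\theta})\bigr)\,
v_j(e^{i\theta})\,d\theta .
\]
For $\varphi$ near $q$ we have $\varphi(\overline\D)\subset U$, so
$J(\varphi)=0$ by the mean value property. Now $J$ is holomorphic along complex
lines, so if it vanishes near one point of a ball in $\Omega$, it vanishes on
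that ball. As $\Omega$ is connected, $J\equiv0$.

Thus, on a ball in $\Omega$ about any disc $\varphi$, the value of $I$ at a
disc depends only on the center of that disc. For $\varphi'$ in this ball and
$z$ near $\varphi'(0)$, we get
\[
I\bigl(\varphi'-\varphi'(0)+z\bigr)=I\bigl(\varphi-\varphi(0)+z\bigr).
\]
So all these $g(\varphi')$ are germs of a single function.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Y$ be an SADH iterate of $X$ at $q$, and let $F$ be holomorphic on an open
set $U\supset X$. Then there is a function $G$ holomorphic near $Y$ with
$G_q=F_q$.
\end{lemma}

\begin{proof}
For $\psi\in\sY$, choose discs as in \eqref{eq:family} and set
$\gamma(\psi,t)=g(\varphi_t)$. By Lemma~\ref{lem:mean}, this is the analytic
continuation of $F_q$ along $\psi$, so it does not depend on the choice. For
$\psi'\in\sY$ near $\psi$ we may choose the discs
$\varphi_t+\psi'(t)-\psi(t)$. Hence $\gamma$ is continuous on $\sY\times[0,1]$.

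The paths are injective, so by \eqref{eq:tree} two of them that reach the same
point do so along the same arc, up to parametrization. Therefore
$\gamma(\psi,t)=\sigma(\psi(t))$ for a section $\sigma$ of $\sO$ over $Y$. The
map $(\psi,t)\mapsto\psi(t)$ is a continuous surjection from a compact space
onto $Y$, hence a quotient map. So $\sigma$ is continuous, and
Lemma~\ref{lem:patch}(i) gives $G$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ext} in the generic case. Only the
real-analytic alternative needs the next lemma, which uses two classical facts.
First, the image of a holomorphic map into $\C^n$ of rank everywhere less than
$n$ lies in countably many complex submanifolds of dimension less than $n$
\cite[\S3.8]{Chirka}. Second, any such countable union lies in $\{u=-\infty\}$
for a plurisubharmonic function $u\not\equiv-\infty$ on $\C^n$
(Josefson~\cite{Josefson}; see \cite[\S4.7]{Klimek}).

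\begin{lemma}\label{lem:analytic}
A connected real-analytic submanifold $M$ that satisfies the iterated SADH
condition at some point is generic at its CR points.
\end{lemma}

\begin{proof}
Genericity means that a complexified local parametrization has rank $n$. If
this holds at one point, then by analyticity it holds on a dense set, and hence
at every CR point. If it holds nowhere, the facts above give a plurisubharmonic
$u\not\equiv-\infty$ with $u=-\infty$ on $X_0=M$. Take $U=\{u<-c\}$ in
\eqref{eq:family}, apply the maximum principle, and let $c\to\infty$. We find
$u=-\infty$ on $X_1$, and inductively on $X_k$. This is impossible, as $X_k$
has interior points.
\end{proof}

\section{A flat degenerate surface}\label{sec:surface}

In this section we finish the proof of Theorem~\ref{thm:classes}.

\begin{thm}\label{thm:surface}
Let $M=\{(z,w)\in\C^2:w=|z|^4\}$. Then
\begin{enumerate}[(i)]
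\item $\bar z\in\CR^\omega(M)\setminus\CR^0_P(M)$;
\item $|z|^2\in\CR^\omega_P(M)\setminus\CR_H(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Both functions are real-analytic. Let $C_r\subset M$ be the circle $|z|=r$,
$w=r^4$.

(i) A vector $\alpha\,\partial_{\bar z}+\beta\,\partial_{\bar w}$ tangent to
$M$ kills $w-|z|^4$ and $w-\bar w$, so $\alpha z^2\bar z=\beta=0$. Thus every
continuous CR vector field is zero, and $\bar z$ is CR. For a holomorphic
polynomial $P$,
\[
\int_{C_r}P(z,w)\,dz=0,\qquad\text{whereas}\qquad
\int_{C_r}\bar z\,dz=2\pi i r^2 .
\]
Every neighborhood of $0$ in $M$ contains some $C_r$ with $r>0$, so
$\bar z\notin\CR^0_P(M)$.

(ii) On $M$ we have $w\geq0$ and $|z|^2=\sqrt w$. By the Weierstrass theorem,
this function is a uniform limit of polynomials in $w$ on each compact subset
of $M$. If it had a holomorphic extension $F$ near $0$, averaging over $C_r$
would give $F(0,r^4)=r^2$ for all small $r\geq0$. Then $F(0,\cdot)$ would not
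be differentiable at $0$.
\end{proof}

\section{Manifolds with a large hull}\label{sec:hull}

In this section we show that the hypotheses of \cite[Theorem~4.5]{LNR} have to
be corrected. We begin with the discs.

\begin{thm}\label{thm:discs}
Let $h\colon\C\to\C$ be smooth, with $h(\zeta)=\zeta$ for $|\zeta|=1$. Let
\[
N_h=\{(z_1,z_2,w)\in\C^3: w=\bar z_1h(z_2)\},\qquad q=(0,c,0),\quad |c|<1 .
\]
Then each closed ball $Y$ about $q$ of radius less than $1-|c|$ is an SADH
iterate at $q$ of a compact subset of $N_h$. In particular, the quadric
$w=\bar z_1z_2$ satisfies the strong iterated SADH condition at $0$, with
$k=1$.
\end{thm}

\begin{proof}
For $p=(p_1,p_2,p_3)\in Y$, put
\[
a=\frac{p_1-p_2\bar p_3}{1-|p_2|^2},\qquad
b=\frac{p_3-p_2\bar p_1}{1-|p_2|^2},\qquad
m(\zeta)=\frac{\zeta+p_2}{1+\bar p_2\zeta},
\]
and define the disc
\[
D_p=(a+\bar b\,m,\ m,\ b+\bar a\,m).
\]
It depends continuously on $p$, and $D_p(0)=p$. Its boundary lies in $N_h$,
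because $(\bar a+b\bar m)\,m=b+\bar a m$ when $|m|=1$. The disc $D_q=(0,m,0)$
lies entirely in $N_h$. So
$K=D_q(\overline\D)\cup\bigcup_{p\in Y}D_p(\partial\D)$ is a compact subset of
$N_h$.

The radii $\psi(t)=q+t(p-q)$, $p\in\partial Y$, form a compact family
satisfying \eqref{eq:tree}. Given one of them and an open $U\supset K$, choose
$\tau\in(0,1)$ with $D_{\psi(t)}(\overline\D)\subset U$ for $t\leq\tau$. Then
$\varphi_t(\zeta)=D_{\psi(t)}\bigl(\min\{t/\tau,1\}\,\zeta\bigr)$ satisfies
\eqref{eq:family}.

For the last assertion take $c=0$. The linear maps $(sz_1,sz_2,s^2w)$, $s>0$,
preserve the quadric, take segments from $0$ to segments from $0$, and for
small $s$ move $K$ into any given neighborhood of $0$.
\end{proof}

Now fix $q=(0,\frac12,0)$. Each manifold below agrees near $q$ with the
quadric, which is generic where $z_2\neq0$. Each carries, for every
$\delta>0$, a $\CR_H$ function $f_\delta$ equal to $1/(z_1w+\delta)$ near $q$.
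By the uniqueness in Lemma~\ref{lem:patch}(ii), applied near $q$, a holomorphic
extension $G$ of $f_\delta$ to a ball about $q$ satisfies
$(z_1w+\delta)G\equiv1$. The ball therefore omits the point
$(\sqrt\delta,\frac12,-\sqrt\delta)$. Letting $\delta\to0$, we see that the
fixed-neighborhood extension property fails at $q$.

\begin{example}\label{ex:sc}
Simple connectivity cannot replace genericity. Let $\chi\geq0$ be a smooth
function on $\C$, equal to $1$ near $\frac12$ and on the unit circle, and equal
to $0$ near the circle $|\zeta-\frac12|=\frac14$. Let $M=N_h$ with
$h(\zeta)=\chi(\zeta)\zeta$. This is a closed smooth submanifold diffeomorphic
to $\R^4$. By Theorem~\ref{thm:discs}, it satisfies the iterated SADH condition
at $q$, in either form. Define on $M$
\[
f_\delta=
\begin{cases}
1/(z_1w+\delta)&\text{if }|z_2-\frac12|\leq\frac14,\\
1/\delta&\text{if }|z_2-\frac12|\geq\frac14 .
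\end{cases}
\]
On $M$ we have $z_1w=\chi(z_2)z_2|z_1|^2$. This has nonnegative real part in
the first region and vanishes near the common boundary of the two regions.
Hence $f_\delta\in\CR_H(M)$.

So the simply connected case of \cite[Theorem~4.5]{LNR} fails. The gap is in
\cite[Lemma~2.4]{LNR}: where $M$ is not generic, local extensions need not be
unique, and the monodromy theorem does not apply to them.
\end{example}

\begin{example}\label{ex:eps}
It is not enough to use $\epsilon$-neighborhoods in Definition~\ref{def:sadh}.
Let
\[
M=\{(z_1,z_2,w): w=\bar z_1z_2,\ z_2\notin(-\infty,0]\}.
\]
This manifold is real-analytic, contractible, and everywhere generic. It is
dense in the quadric, so the two have the same $\epsilon$-neighborhoods. By
Theorem~\ref{thm:discs}, $M$ satisfies the $\epsilon$-neighborhood form of the
iterated SADH condition at $q$. But $z_1w=z_2|z_1|^2$ is never a negative real
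number on $M$, so $f_\delta=1/(z_1w+\delta)$ belongs to $\CR_H(M)$ for all
$\delta>0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BT}
M.~S. Baouendi and F.~Tr\`eves, \emph{A property of the functions and
distributions annihilated by a locally integrable system of complex vector
fields}, Ann. of Math. (2) \textbf{113} (1981), 387--421.

\bibitem{Chirka}
E.~M. Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

\bibitem{Hartogs}
F.~Hartogs, \emph{Einige Folgerungen aus der Cauchyschen Integralformel bei
Funktionen mehrerer Ver\"anderlichen}, Sitzungsber. Bayer. Akad. Wiss.
\textbf{36} (1906), 223--242.

\bibitem{Iv}
S.~Ivashkovich, \emph{Discrete and continuous versions of the continuity
principle}, J. Geom. Anal. \textbf{32} (2022), Paper No.~226.

\bibitem{Joricke}
B.~J\"oricke, \emph{Envelopes of holomorphy and holomorphic discs}, Invent.
Math. \textbf{178} (2009), 73--118; arXiv:0811.0140.

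\bibitem{Josefson}
B.~Josefson, \emph{On the equivalence between locally polar and globally polar
sets for plurisubharmonic functions on $\C^n$}, Ark. Mat. \textbf{16} (1978),
109--115.

\bibitem{Klimek}
M.~Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{LP}
F.~L\'arusson and E.~A. Poletsky, \emph{Plurisubharmonic subextensions as
envelopes of disc functionals}, Michigan Math. J. \textbf{62} (2013),
551--565; arXiv:1201.5875.

\bibitem{LNR17}
J.~Lebl, A.~Noell, and S.~Ravisankar, \emph{Extension of CR functions from
boundaries in $\C^n\times\R$}, Indiana Univ. Math. J. \textbf{66} (2017),
901--925; arXiv:1505.05255.

\bibitem{Cartan}
J.~Lebl, A.~Noell, and S.~Ravisankar, \emph{Cartan uniqueness theorem on
nonopen sets}, Complex Anal. Synerg. \textbf{8} (2022), Paper No.~17;
corrected version, arXiv:2112.07585v3.

\bibitem{LNR}
J.~Lebl, A.~Noell, and S.~Ravisankar, \emph{CR functions at CR singularities:
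approximation, extension, and hulls}, arXiv:2406.06431.

\bibitem{NP}
M.~Nacinovich and E.~Porten, \emph{Locally approximable CR functions, a sharp
maximum modulus principle and holomorphic extension}, arXiv:2402.19057.

\bibitem{Severi}
F.~Severi, \emph{Risoluzione generale del problema di Dirichlet per le funzioni
biarmoniche}, Atti Accad. Naz. Lincei Rend. (6) \textbf{13} (1931), 795--804.

\end{thebibliography}
\end{document}
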